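\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newenvironment{proof}[1][Proof]{\noindent{\sc #1.} }{\ \ \ $\Box$\medskip}

\title{The word problem of the Brin-Thompson group:\\
{\sf coNP}-completeness by a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Birget's theorem that, for $n \ge 2$, the
Brin-Thompson group $nV$ has a {\sf coNP}-complete word problem. A formula
is translated directly into a word. The first coordinate of $2V$ holds a
truth assignment, the second counts the clauses that this assignment
falsifies, and one commutator tests whether the count is zero. The only
result used is the {\sf NP}-completeness of 3SAT.
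\end{abstract}

\section{Introduction}

Brin \cite{Brin1} defined the groups $nV$ by letting prefix replacements act
on $n$ copies of the Cantor set; for $n = 1$ one obtains Thompson's group
$V$. They are infinite, simple \cite{Brin1,Brin3}, and finitely presented
\cite{Brin2,HM}. The word problem of $V$ is co-context-free \cite{LS}, hence
in {\sf P}. Birget \cite{BinV} determined the complexity in all higher
dimensions, and our purpose is to prove his theorem in a simpler way.

\begin{thm} \label{main}
Let $n \ge 2$ and let $\Gamma$ be any finite generating set of $nV$. Then
the word problem of $nV$ over $\Gamma$ is {\sf coNP}-complete under
polynomial-time many-one reductions.
\end{thm}

\noindent Remarks on earlier proofs and on this one:

The difficulty is in the hardness, for which \cite{BinV} has two proofs. The
first simulates arbitrary boolean circuits layer by layer in $V$, erases the
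intermediate values, and applies a commutation test from \cite{BiCoNP} to a
generating set of a subgroup isomorphic to $V$. The second, used again in
\cite{BiBHT}, quotes Jordan's theorem on Fredkin circuits \cite{Jordan},
which rests on Barrington's theorem \cite{Barrington}. A third route is
through Salo's result that the topological full group of a full shift has a
finitely generated subgroup with {\sf coNP}-complete word problem
\cite[Section 5]{Salo}, together with the embedding of reversible Turing
machines into $2V$ \cite[Lemma 6.4]{CS}.

The usual way to compute a long conjunction in a group is Barrington's
balanced tree of nested commutators (see also \cite{BFLW,KW}). Here the
conjunction is replaced by counting. Each falsified clause applies one fixed
element $t \in V$, and a single commutator distinguishes $t^0$ from all
positive powers of $t$. No circuits, branching programs or nested
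commutators are needed, and nothing about the structure of $V$ is used. A
formula with $m$ clauses and $N$ variables becomes an explicit word of length
at most $72\,mN + 4$ in twelve fixed elements of $2V$.

We have not found this reduction in the literature, but its ingredients have
precedents. Reaching distant bits by means of the shift, and ending with a
test of commutation, are ideas of Birget \cite{BinV,BiCoNP}; the argument for
membership in {\sf coNP} is also essentially his. Displacing a support by
powers of $t$ is the standard way to find wreath products in Thompson's
groups \cite[Lemma 20]{GS}. Lohrey uses one commutator to detect whether two
supports meet, in his proof that the compressed word problem of
$G \wr {\mathbb Z}$ is {\sf coNP}-hard for non-abelian $G$
\cite[Theorem 4.21]{Lohrey}. None of these results is assumed below.

\bigskip

\noindent {\bf Overview:} Section 2 recalls the definition of $nV$, and
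section 3 gives the upper bound. Hardness is proved in subsections 4.1--4.3.
Subsection 4.4, which is not needed for Theorem \ref{main}, adapts the method
to the other result of \cite{BinV}, about $V$ over an infinite generating
set.

\bigskip

\noindent {\bf Notation:}

\smallskip

\noindent -- $A = \{0,1\}$; \ $A^*$ and $A^{\omega}$ are the sets of finite
and of infinite strings; $\varepsilon$ is the empty string.

\noindent -- $nA^*$ and $nA^{\omega}$ are their $n$th cartesian powers, with
coordinatewise concatenation.

\noindent -- Maps act on the left, so $fg$ means ``first $g$, then $f$'';
 \ $[f,g] = f g f^{-1} g^{-1}$.

\noindent -- Words over a set of group elements may contain their inverses.

\section{The group {\boldmath $nV$} in terms of strings}

The {\em box} of $p \in nA^*$ is the set $\{pz : z \in nA^{\omega}\}$.

\begin{defn} \label{DEFnV} {\bf (tables and {\boldmath $nV$}).}
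A {\em table} for a permutation $f$ of $nA^{\omega}$ is a finite set of pairs
$(p,q) \in nA^* \times nA^*$ such that the boxes of the tuples $p$ partition
$nA^{\omega}$, and such that for each pair,
\[ f(pz) = qz \quad \mbox{for all } z \in nA^{\omega}. \]
The group $nV$ consists of the permutations of $nA^{\omega}$ that have a
table, and $V = 1V$.
\end{defn}

This is the description of Brin's group used in \cite[Section 2]{BinV}. For
$n \ge 2$ we regard $2V$ as a subgroup of $nV$ by letting it act trivially on
the last $n-2$ coordinates; in a table one appends empty strings. The
{\em word problem} over a generating set $\Gamma$ asks whether a given word
over $\Gamma$ represents the identity {\bf 1}.

\section{Membership in {\sf coNP}}

\begin{pro} \label{upper}
For every finite set $\Gamma \subset nV$, the set of words over $\Gamma$ that
represent {\bf 1} is in {\sf coNP}.
\end{pro}
\begin{proof}
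Fix a table for each element of $\Gamma^{\pm 1}$, and let $c$ bound the
lengths of all strings in these tables. Let $w = \gamma_L \ldots \gamma_1$ be
a word, and let $u \in nA^*$ be a tuple whose coordinates all have length
$cL$.

We apply the tables to $u^{(0)} = u$ one after another. Suppose that $j < L$
and that all coordinates of $u^{(j)}$ have length at least $c(L-j)$. For some
pair $(p,q)$ in the table of $\gamma_{j+1}$, the box of $p$ meets the box of
$u^{(j)}$. As the coordinates of $p$ have length at most $c$, this forces
$u^{(j)} = pr$ with $r \in nA^*$. Put $u^{(j+1)} = qr$. The length of each
coordinate changes by at most $c$, so the process continues. In polynomial
time we obtain $v = u^{(L)}$ with
\[ w(uz) = vz \quad \mbox{for all } z \in nA^{\omega}. \]
Hence $w$ fixes the box of $u$ pointwise iff $v = u$. (Two different finite
strings always remain different after a suitable common infinite string is
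appended.) These boxes cover $nA^{\omega}$. So $w \ne {\bf 1}$ iff some $u$
gives $v \ne u$, and such a $u$ is a certificate of linear size.
\end{proof}

\section{{\sf coNP}-hardness}

By a {\em formula} we mean a conjunction
$\Phi = C_1 \wedge \ldots \wedge C_m$ of $m \ge 1$ clauses, each a
disjunction of three literals on three different variables. The variables
that occur are numbered $1, \ldots, N$, so $N \le 3m$. Satisfiability of such
formulas (3SAT) is {\sf NP}-complete under polynomial-time many-one
reductions \cite{Cook}, \cite[Theorem 3.1]{GJ}. Thus unsatisfiability is
{\sf coNP}-complete. We read a string $x = x_1 x_2 \ldots \in A^{\omega}$ as
the truth assignment that gives variable $i$ the value $x_i$.

\subsection{A zero test in {\boldmath $V$}}

Define $t, \alpha, \beta \in V$ by the following tables, in which each column
is a pair $(p,q)$ with $p$ on top:
\[
t = \begin{bmatrix} 0 & 10 & 11 \\ 00 & 01 & 1 \end{bmatrix}, \qquad
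\alpha = \begin{bmatrix} 00 & 01 & 1 \\ 01 & 00 & 1 \end{bmatrix}, \qquad
\beta = \begin{bmatrix} 00 & 01 & 1 \\ 00 & 1 & 01 \end{bmatrix}.
\]
All that matters about $t$ is that $t^k(0y) = 0^{k+1} y$ for $k \ge 0$.

\begin{lem} \label{zero} {\bf (zero test).}
For every integer $k \ge 0$:
 \ \ $[\,t^k \alpha t^{-k}, \, \beta\,] = {\bf 1}$ \ iff \ $k \ge 1$.
\end{lem}
\begin{proof}
The element $\alpha$ moves only points of $0A^{\omega}$, so
$t^k \alpha t^{-k}$ moves only points of
$t^k(0A^{\omega}) = 0^{k+1}A^{\omega}$. If $k \ge 1$, all these points are
fixed by $\beta$, and permutations with disjoint supports commute. For
$k = 0$ we have $\alpha\beta(00y) = 01y$, whereas $\beta\alpha(00y) = 1y$.
\end{proof}

\subsection{Clauses as words in {\boldmath $2V$}}

Let $\Delta$ be the set of the following twelve permutations of
$A^{\omega} \times A^{\omega}$, where $a, b \in A$, and $u$ ranges over the
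eight strings of length 3:
\begin{align*}
\sigma(x, ay) &= (ax, y), & \hat\alpha(x,y) &= (x, \alpha(y)), \\
\tau(abx, y) &= (bax, y), & \hat\beta(x,y) &= (x, \beta(y)),
\end{align*}
\[
t_u(x,y) \ = \ \begin{cases}
(x, t(y)) & \mbox{if $x$ begins with $u$,} \\
(x, y) & \mbox{otherwise.} \end{cases}
\]
Each is given by finitely many prefix replacements, so $\Delta \subset 2V$.
The element $\sigma$ is the {\em shift}, or baker's map.

\begin{lem} \label{clause} {\bf (clause words).}
For each clause $C$ of $\Phi$ one can write down, in polynomial time, a word
$g_C$ over $\Delta$ of length at most $18N$ such that
\[
g_C(x,y) \ = \ \begin{cases}
(x, t(y)) & \mbox{if $x$ falsifies $C$,} \\
(x, y) & \mbox{otherwise.} \end{cases}
\]
\end{lem}
\begin{proof}
For $i \ge 1$ put $\rho_i = (\tau\sigma)^{i-1} \sigma^{-(i-1)}$, a word of
length $3(i-1)$. Since $\tau\sigma(bx, ay) = (bax, y)$, it acts as follows:
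\begin{align*}
(x_1 x_2 \ldots, \ y) \
&\xrightarrow{\ \sigma^{-(i-1)}\ } \
 (x_i \, x_{i+1} \ldots, \ \ x_{i-1} \ldots x_1 \, y) \\
&\xrightarrow{\ (\tau\sigma)^{i-1}\ } \
 (x_i \, x_1 \ldots x_{i-1} \, x_{i+1} \ldots, \ \ y).
\end{align*}
So $\rho_i$ brings $x_i$ to the front, and leaves $y$ and the positions after
$i$ as they were.

Let $h < i < j$ be the variables of $C$, and let $r = \rho_j \rho_i \rho_h$.
Then $r(x,y) = (x_j x_i x_h \, x', \, y)$, where $x'$ is $x$ with these three
bits deleted. Exactly one value $u \in A^3$ of $x_j x_i x_h$ falsifies $C$.
Hence $g_C = r^{-1} \, t_u \, r$ acts as claimed, and its length is at most
$2 \cdot 9(N-1) + 1$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{main}]
Membership in {\sf coNP} is Proposition \ref{upper}. For hardness, given
$\Phi = C_1 \wedge \ldots \wedge C_m$, form the words
\[
g \ = \ g_{C_1} \ldots \, g_{C_m}
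\qquad \mbox{and} \qquad
w_{\Phi} \ = \ [\, g \, \hat\alpha \, g^{-1}, \ \hat\beta \,].
\]
The word $w_{\Phi}$ has length at most $72\,mN + 4$ and is computable in
polynomial time. Let $k(x)$ be the number of clauses falsified by $x$. By
Lemma \ref{clause}, $g(x,y) = (x, \, t^{k(x)}(y))$. Since $g$, $\hat\alpha$
and $\hat\beta$ all preserve the first coordinate,
\[
w_{\Phi}(x,y) \ = \
\big(x, \ [\,t^{k(x)} \alpha \, t^{-k(x)}, \, \beta\,](y)\big)
\qquad \mbox{for all } x, y \in A^{\omega}.
\]
By Lemma \ref{zero}, $w_{\Phi} = {\bf 1}$ iff $k(x) \ge 1$ for every $x$.
That is,
\[
w_{\Phi} = {\bf 1} \quad \mbox{iff} \quad \Phi \mbox{ is unsatisfiable.}
\]
Finally, $\Delta \subset 2V \le nV$. Replacing each letter of
$\Delta^{\pm 1}$ by a fixed word over $\Gamma$ that represents it, we obtain
a polynomial-time many-one reduction from unsatisfiability to the word
problem of $nV$ over $\Gamma$.
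\end{proof}

\noindent {\bf Remark.} Lemma \ref{zero} has no analogue in a finite group,
where some positive power of $t$ would equal $t^0$. This is why the count is
kept in $V$, and not in the group $S_5$ of Barrington's theorem.

\subsection{The group {\boldmath $V$} with position transpositions}

Let $\Gamma_V$ be a finite generating set of $V$, and let $\tau_i \in V$
exchange the bits in positions $i$ and $i+1$. In an input word, the index $i$
is written in unary. With only one coordinate available, we replace the
counter by one flag bit per clause.

\begin{thm} {\rm (Birget \cite{BinV}).}
The word problem of $V$ over $\Gamma_V \cup \{\tau_i : i \ge 1\}$ is
{\sf coNP}-complete under polynomial-time many-one reductions.
\end{thm}
\begin{proof}
The proof of Proposition \ref{upper} applies if we also take $c > i$ for each
$\tau_i$ occurring in the input, and evaluate $\tau_i$ by exchanging two
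bits. The certificate then has polynomial size.

Given $\Phi$, write the points of $A^{\omega}$ as $y z x$ with $y \in A^m$,
$z \in A^2$, $x \in A^{\omega}$. Let $f_j$ complement the bit $y_j$ if $x$
falsifies $C_j$, and do nothing otherwise. A permutation of the first
$M = m+2+N$ positions conjugates $f_j$ to one of eight fixed elements of $V$,
namely ``complement bit 4 if bits 1--3 spell $u$''. That permutation is a
product of at most $M^2$ elements $\tau_i$ with $i < M$. Put
$f = f_1 \ldots f_m$. Then
\[ f(y z x) \ = \ (y \oplus v(x)) \, z \, x, \]
where $\oplus$ is bitwise addition modulo 2, and $v(x) \in A^m$ marks the
clauses falsified by $x$.

Fix two non-commuting permutations $\lambda, \mu$ of $A^2$. For $k \ge 1$,
let $\lambda_k \in V$ send $0^k z x$ to $0^k \lambda(z) x$ and fix all points
outside $0^k A^{\omega}$; define $\mu_k$ in the same way. Then
$\lambda_m = t^{m-1} \lambda_1 t^{1-m}$ and $\mu_m = t^{m-1} \mu_1 t^{1-m}$.
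So a word for $[f \lambda_m f^{-1}, \, \mu_m]$ is computable in polynomial
time.

Both $f \lambda_m f^{-1}$ and $\mu_m$ preserve $y$ and $x$. The first applies
$\lambda$ to $z$ exactly when $y = v(x)$, and the second applies $\mu$ to $z$
exactly when $y = 0^m$. They therefore commute iff $v(x) \ne 0^m$ for all
$x$, that is, iff $\Phi$ is unsatisfiable.
\end{proof}

\end{document}
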